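\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=red,urlcolor=red]{hyperref}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\F}{\mathcal F}
\newcommand{\stmt}[1]{\par\medskip\noindent\textbf{#1}}

\title{Exact efficiency bounds for unequal cluster sizes in cluster-randomized trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clusters enrolled in a cluster-randomized trial (CRT) are rarely of the same size. Trial planners rely on two rules to deal with this variation: equal sizes are the most efficient, and replacing the mean size $m$ by $(1+\kappa^2)m$ in the design effect, where $\kappa$ is the coefficient of variation of cluster size, is conservative. Both rules are theorems for the linear mixed model. However, for binary, count, and time-to-event outcomes, the information in a mixed model has no closed form, and support for the rules has come from approximations and simulations. In this paper, we prove both rules for the exact likelihood of the logistic, Poisson, and shared frailty models with a normal random intercept. We show that the Fisher information in a cluster is strictly concave in its size, and that the information per individual is strictly convex. The relative efficiency of unequal sizes therefore lies between $1/(1+\kappa^2)$ and $1$ for every event rate and every between-cluster variance, and neither limit can be improved. The results apply to any treatment effect when the between-cluster variance is known, and at the null hypothesis when it is estimated. Two counterexamples show that unequal sizes can be strictly better when the random intercept is not normal, or when its variance is estimated and the treatment effect is not zero. We conclude with the implications for sample size determination.

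\medskip\noindent\textbf{Keywords}: Design effect, Fisher information, generalized linear mixed models, optimal design, relative efficiency, shared frailty, cluster-randomized trials
\end{abstract}

\section{Introduction}

A cluster-randomized trial (CRT) allocates treatment to clinics, villages, or other intact groups, and the number of participants that each group contributes is seldom under the investigator's control. Because outcomes within a group are correlated, the precision of the trial depends on how the participants are spread over the clusters as well as on their total number. This spread can be wide. Eldridge et al.\citep{eldridge2006} report coefficients of variation of cluster size near $0.65$ for trials in general practices. Sample size calculations must therefore say what such variation can cost.

For a continuous outcome, the answer is known. Under the linear mixed model with intracluster correlation $\rho$, a cluster of size $n$ carries information proportional to $n/\{1+(n-1)\rho\}$. This function is concave, so equal sizes are optimal, and van Breukelen et al.\citep{vanbreukelen2007} quantified the resulting loss. In the other direction, Kerry and Bland,\citep{kerry2001} Manatunga et al.,\citep{manatunga2001} and Eldridge et al.\citep{eldridge2006} developed the design effect $1+\{(1+\kappa^2)m-1\}\rho$, where $m$ and $\kappa$ are the mean and the coefficient of variation of cluster size. It is exact for an analysis that weights clusters by their size and is thus conservative for maximum likelihood.

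For other outcomes, trials are commonly analyzed with a generalized linear mixed model (GLMM)\citep{breslow1993} or a log-normal shared frailty model,\citep{mcgilchrist1991} whose information involves ratios of intractable integrals. Design methods have accordingly worked with substitutes for it. For example, Moerbeek et al.\citep{moerbeek2001} obtained optimal designs by linearizing the logistic model. Candel and van Breukelen\citep{candel2010} derived the relative efficiency of unequal sizes under first-order marginal quasi-likelihood and calibrated it by simulation. Alternatively, Liu and Colditz\citep{liu2018} studied generalized estimating equations, and Waite and Woods\citep{waite2015} developed more refined approximations to the information matrix for numerical design searches. The relative efficiency formulas in this literature inherit their concavity from the linear model. To our knowledge, it has remained open whether equal sizes are optimal, and whether the $\kappa$ adjustment is conservative, for the likelihood that is actually fitted. Neither property follows from general principles. Information need not have diminishing returns,\citep{radner1984} and even with Gaussian noise, the second derivative of the minimum mean squared error is a difference between a variance term and a skewness term.\citep{guo2011}

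In this paper, we answer both questions affirmatively for the logistic, Poisson, and shared frailty models with a normal random intercept, with no restriction on the event rate, the between-cluster variance, or the cluster sizes. The main step is to show that in these models the posterior variance of the cluster effect falls after each new participant, \emph{whatever outcome is observed}. The law of total variance gives this only on average. Our proof of this step combines Stein's integration by parts\citep{stein1981} with a sign-change argument of the type used by Karlin and Novikoff.\citep{karlin1963} We then write the information gained from one participant in terms of a product of two factors, of which one decreases along every data path and the other decreases in expectation.

The remainder of the article proceeds as follows. Section~\ref{sec:methods} sets out the models and states the two inequalities, together with their consequences for the treatment effect. Section~\ref{sec:departures} gives two settings outside our conditions in which unequal sizes are better. Section~\ref{sec:application} applies the results to sample size determination, and Section~\ref{sec:discussion} offers a discussion. All proofs appear in the Supplemental Materials.

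\section{Methods}\label{sec:methods}

\subsection{Notation, Relative Efficiency, and Assumptions}

We index clusters by $i$ and individuals within a cluster by $j=1,\dots,n_i$, where $n_i\ge1$. Let $A_i\in\{0,1\}$ be the treatment of cluster $i$. Sizes and treatments are regarded as fixed by the design. The linear predictor of cluster $i$ is $\theta_i=\beta_0+\beta_1A_i+b_i$, where $b_i$ is unobserved and $\beta_1$ is the treatment effect. We make the following assumptions.

\stmt{Assumption A1}: (\emph{Normal cluster effects}) Clusters are independent, and $b_i\sim N(0,\sigma^2)$ with $\sigma>0$.

\stmt{Assumption A2}: (\emph{Conditional independence}) Given $\theta_i$, the data of the individuals in cluster $i$ are independent and identically distributed according to one of the two models below.

\stmt{Model 1}: (\emph{Binary outcomes}) $Y_{ij}$ is Bernoulli with success probability $e^{\theta_i}/(1+e^{\theta_i})$. We set $T_{ij}=1$.

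\stmt{Model 2}: (\emph{Counts and event times}) Each individual experiences events according to a Poisson process of rate $e^{\theta_i}$ and has a follow-up limit $C_{ij}$. The limits are drawn from a fixed distribution on a bounded interval $(0,c]$, independently of each other and of everything else. Observation ends at time $T_{ij}$, which is $C_{ij}$ for a count outcome, and the smaller of $C_{ij}$ and the first event time for a time-to-event outcome. The number of observed events is $Y_{ij}$.

\medskip
Model 1 is the mixed effects logistic regression model. Model 2 includes the Poisson GLMM. When time is measured on the scale of the cumulative baseline hazard, it also includes the proportional hazards model with log-normal shared frailty and independent censoring. In every case, the likelihood contribution of an individual given $\theta_i$ is proportional to
\begin{equation}\label{eq:lik}
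\exp\{Y_{ij}\theta_i-T_{ij}\psi(\theta_i)\},
\end{equation}
where $\psi(\theta)=\log(1+e^\theta)$ in Model 1 and $\psi(\theta)=e^\theta$ in Model 2. We write $\lambda=\psi'$, so that $\lambda(\theta_i)$ is the success probability or the event rate of the cluster.

Consider one cluster with $\theta\sim N(\mu,\sigma^2)$, and drop the index $i$. Let $I(n)$ be the Fisher information about $\mu$ in the marginal likelihood of $n$ individuals, with $I(0)=0$. For $n\ge1$, let $J(n)=I(n)/n$ be the information per individual. We extend $J$ to non-integer arguments by linear interpolation. For $K$ clusters in the same arm, whose sizes have an integer mean $m$, define
\begin{equation}\label{eq:re}
\RE=\frac{\sum_{i=1}^K I(n_i)}{K\,I(m)},\qquad
\kappa^2=\frac{\sum_{i=1}^K(n_i-m)^2}{Km^2},\qquad
m^*=\frac{\sum_{i=1}^K n_i^2}{\sum_{i=1}^K n_i}=(1+\kappa^2)m .
\end{equation}
Thus $\RE$ is the efficiency of the design relative to $K$ clusters of size $m$, and $m^*$ is the mean size of the cluster to which a randomly chosen participant belongs.

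\subsection{Two Information Inequalities}

Let $\F_n$ denote the data of the first $n$ individuals in the cluster. We first express $I$ and $J$ through the conditional distribution of the unobserved $\theta$.

\stmt{Identity 1.} For $n\ge0$,
\begin{equation}\label{eq:id1}
I(n)=\sigma^{-2}-\sigma^{-4}E\{\Var(\theta\mid\F_n)\}.
\end{equation}

\stmt{Identity 2.} For $n\ge1$,
\begin{equation}\label{eq:id2}
J(n)=\sigma^{-2}E\left[T_1\Cov\{\theta,\lambda(\theta)\mid\F_n\}\right].
\end{equation}

Identity 1 is an instance of the missing information principle.\citep{louis1982} A cluster would carry information $\sigma^{-2}$ if $\theta$ were observed, and the remaining uncertainty about $\theta$ is subtracted from this amount. Identity 2 shows that the information per individual is also an expected posterior covariance, which lets one argument handle both $I$ and $J$. The identities are derived in Supplemental Materials~\ref{app:identities}. We now state the main results, which hold under Assumptions A1 and A2 for all $\mu\in\mathbb R$ and $\sigma>0$.

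\stmt{Theorem 1.} The information in a cluster is strictly increasing and strictly concave in its size. That is, for every $n\ge0$,
\begin{equation}
I(n+1)-I(n)>I(n+2)-I(n+1)>0 .
\end{equation}

\stmt{Theorem 2.} The information per individual is strictly decreasing and strictly convex in the cluster size. That is, for every $n\ge1$,
\begin{equation}
J(n)-J(n+1)>J(n+1)-J(n+2)>0 .
\end{equation}

The proofs are given in Supplemental Materials~\ref{app:variance}--\ref{app:theorems}. Theorem 1 bounds the relative efficiency from above, and Theorem 2 bounds it from below.

\stmt{Corollary 1.} For any cluster sizes with integer mean $m$,
\begin{equation}\label{eq:bounds}
\frac1{1+\kappa^2}\ \le\ \frac{J(m^*)}{J(m)}\ \le\ \RE\ \le\ 1,
\end{equation}
and $\RE=1$ only when all sizes equal $m$. The bound $1/(1+\kappa^2)$ is sharp: for every rational $f\in(0,1)$, there are designs and values of $\sigma$ along which $\RE$ and $1/(1+\kappa^2)$ both tend to $f$.

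\medskip
In the linear model, $1/J(n)$ is proportional to the design effect $1+(n-1)\rho$. The middle inequality in \eqref{eq:bounds} is therefore the exact counterpart of the usual adjustment. It says that the design effect may be evaluated at $m^*$ in place of $m$, and that the result is conservative whatever the shape of the distribution of sizes.

\subsection{Variance of the Treatment Effect Estimator}

We measure precision by the information bound for $\beta_1$, which is the large-sample variance of an efficient estimator as the number of clusters grows. Let $I_a$ and $J_a$ denote $I$ and $J$ at $\mu=\beta_0+\beta_1a$, for $a=0,1$. When $\sigma^2$ is known, the bound is
\begin{equation}\label{eq:V}
V=\Big\{\sum_{i:A_i=0}I_0(n_i)\Big\}^{-1}+\Big\{\sum_{i:A_i=1}I_1(n_i)\Big\}^{-1}.
\end{equation}
We write $\widetilde V$ for the bound when $\sigma^2$ is estimated along with $\beta_0$ and $\beta_1$.

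\stmt{Corollary 2.} Fix the number of clusters and the number of individuals in each arm.
\begin{enumerate}
\item[(a)] For all $\beta_0$, $\beta_1$, and $\sigma$, a design minimizes $V$ if and only if the sizes within each arm differ by at most one. If each arm has an integer mean size and a coefficient of variation at most $\kappa$, then
\[
V_{\rm eq}\le V\le(1+\kappa^2)V_{\rm eq},
\]
where $V_{\rm eq}$ is the value of $V$ with equal sizes within arms.
\item[(b)] Let $\beta_1=0$. Then $\widetilde V\ge V$, with equality whenever the two arms have the same distribution of cluster sizes. In particular, if both arms have the same integer mean size, the design with equal sizes is the unique minimizer of $\widetilde V$.
\end{enumerate}

The value of the bound at $\beta_1=0$ determines power against local alternatives, so part (b) covers the test of no treatment effect. Both corollaries are proved in Supplemental Materials~\ref{app:corollaries}.

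\section{Departures from the Assumptions}\label{sec:departures}

It may seem that equal sizes should be optimal in any model with exchangeable individuals. In this section, we show that this is false for the logistic model once either of two conditions is removed. The proofs are in Supplemental Materials~\ref{app:counter}.

\subsection{Non-Normal Cluster Effects}

\stmt{Proposition 1.} In Model 1, let $\mu=0$ and let the cluster effect take the values $\pm\log(3/2)$ with equal probability, so that the success probability of a cluster is $0.4$ or $0.6$. Then there is an $m\ge2$ such that
\[
I(1)+I(2m-1)>2I(m).
\]
The same inequality holds if each of the two values is replaced by a normal distribution with that mean and a sufficiently small variance.

\medskip
Here, a trial that mixes singletons with clusters of size $2m-1$ is more informative than a trial with clusters of size $m$. The explanation is that a large cluster reveals which of the two classes it belongs to, after which its members are as informative as independent individuals.

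\subsection{An Estimated Variance Component Away from the Null}

\stmt{Proposition 2.} In Model 1, let $\beta_1\ne0$. Compare a design in which every cluster has size $m\ge2$ with any other design having the same numbers of clusters and individuals in each arm. For all sufficiently small $\sigma>0$, the design with unequal sizes has the strictly smaller value of $\widetilde V$.

\medskip
Away from the null, the conditional log odds ratio cannot be recovered from the marginal event rates without an estimate of $\sigma^2$. Unequal sizes supply more within-cluster pairs for this estimate. When $\sigma$ is small, that gain outweighs the loss described by Theorem 1. Hence the condition $\beta_1=0$ in Corollary 2(b) cannot be dropped.

\section{Application to Sample Size Determination}\label{sec:application}

Suppose that a trial with clusters of equal size $m$ attains a target value of $V$, and that the actual sizes in each arm will have mean $m$ and coefficient of variation $\kappa$. By \eqref{eq:bounds} and \eqref{eq:V}, the target is still met if the number of clusters in arm $a$ is multiplied by
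\begin{equation}\label{eq:inflate}
J_a(m)/J_a(m^*),
\end{equation}
a factor that never exceeds $1+\kappa^2$. Computing \eqref{eq:inflate} requires the information at no more than three cluster sizes. For a binary outcome, each value is a finite sum involving one-dimensional normal integrals,
\[
I(n)=\frac1{\sigma^4}\sum_{y=0}^n\binom ny
\frac{\left[E\{(\theta-\mu)\,p^y(1-p)^{n-y}\}\right]^2}{E\{p^y(1-p)^{n-y}\}},
\qquad p=\lambda(\theta).
\]
As an illustration, let half of the clusters enroll 10 participants and half enroll 50. Then $m=30$, $\kappa^2=4/9$, and $m^*=130/3$, so
\[
\frac9{13}\le\frac{2J(43)+J(44)}{3J(30)}\le\RE<1 .
\]
The same bounds hold for every other distribution of sizes with this mean and variance.

Theorem 1 also determines the most economical cluster size within an arm. Let a cluster cost $c_1>0$ and an individual cost $c_2>0$. The information per unit cost, $I(n)/(c_1+c_2n)$, increases from $n$ to $n+1$ exactly when
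\[
D(n)=(c_1+c_2n)\{I(n+1)-I(n)\}-c_2I(n)
\]
is positive. By Theorem 1,
\[
D(n+1)-D(n)=\{c_1+c_2(n+1)\}\{I(n+2)-2I(n+1)+I(n)\}<0 .
\]
Since $I(n)\le\sigma^{-2}$, the information per unit cost tends to zero. It follows that there is a first $n$ with $D(n)\le0$, and that this size is a global optimum.

\section{Discussion}\label{sec:discussion}

Adjustments for unequal cluster sizes in CRTs with non-continuous outcomes have been justified by analogy with the linear model. We have shown that the two properties on which this analogy rests hold exactly for the logistic, Poisson, and shared frailty models with a normal random intercept. The bounds remain valid for rare events, small clusters, and large between-cluster variances, where linearization is least trustworthy. The counterexamples show that the conclusions depend on the distribution of the random effect and on which parameters are estimated.

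Several limitations remain. Our results concern information bounds, and they do not address small-sample corrections for trials with few clusters. The proof uses the canonical link and a common linear predictor for all members of a cluster. It therefore does not cover the probit link, individual-level covariates, or the period effects of crossover and stepped wedge designs. For event times, we have treated the shape of the baseline hazard as known. Finally, we have assumed that cluster size is unrelated to the cluster effect. When size is informative, the target of inference may itself change with the distribution of sizes, and efficiency comparisons require a different formulation.

\begin{thebibliography}{99}

\bibitem{eldridge2006}
S.~M. Eldridge, D.~Ashby, and S.~Kerry.
Sample size for cluster randomized trials: effect of coefficient of variation of cluster size and analysis method.
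\emph{International Journal of Epidemiology}, 35:1292--1300, 2006.

\bibitem{vanbreukelen2007}
G.~J.~P. van Breukelen, M.~J. J.~M. Candel, and M.~P.~F. Berger.
Relative efficiency of unequal versus equal cluster sizes in cluster randomized and multicentre trials.
\emph{Statistics in Medicine}, 26:2589--2603, 2007.

\bibitem{kerry2001}
S.~M. Kerry and J.~M. Bland.
Unequal cluster sizes for trials in English and Welsh general practice: implications for sample size calculations.
\emph{Statistics in Medicine}, 20:377--390, 2001.

\bibitem{manatunga2001}
A.~K. Manatunga, M.~G. Hudgens, and S.~Chen.
Sample size estimation in cluster randomized studies with varying cluster size.
\emph{Biometrical Journal}, 43:75--86, 2001.

\bibitem{breslow1993}
N.~E. Breslow and D.~G. Clayton.
Approximate inference in generalized linear mixed models.
\emph{Journal of the American Statistical Association}, 88:9--25, 1993.

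\bibitem{mcgilchrist1991}
C.~A. McGilchrist and C.~W. Aisbett.
Regression with frailty in survival analysis.
\emph{Biometrics}, 47:461--466, 1991.

\bibitem{moerbeek2001}
M.~Moerbeek, G.~J.~P. van Breukelen, and M.~P.~F. Berger.
Optimal experimental designs for multilevel logistic models.
\emph{The Statistician}, 50:17--30, 2001.

\bibitem{candel2010}
M.~J. J.~M. Candel and G.~J.~P. van Breukelen.
Sample size adjustments for varying cluster sizes in cluster randomized trials with binary outcomes analyzed with second-order PQL mixed logistic regression.
\emph{Statistics in Medicine}, 29:1488--1501, 2010.

\bibitem{liu2018}
J.~Liu and G.~A. Colditz.
Relative efficiency of unequal versus equal cluster sizes in cluster randomized trials using generalized estimating equation models.
\emph{Biometrical Journal}, 60:616--638, 2018.

\bibitem{waite2015}
T.~W. Waite and D.~C. Woods.
Designs for generalized linear models with random block effects via information matrix approximations.
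\emph{Biometrika}, 102:677--693, 2015.

\bibitem{radner1984}
R.~Radner and J.~E. Stiglitz.
A nonconcavity in the value of information.
In M.~Boyer and R.~E. Kihlstrom, editors, \emph{Bayesian Models in Economic Theory}, pages 33--52. Elsevier, 1984.

\bibitem{guo2011}
D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u.
Estimation in Gaussian noise: properties of the minimum mean-square error.
\emph{IEEE Transactions on Information Theory}, 57:2371--2385, 2011.

\bibitem{stein1981}
C.~M. Stein.
Estimation of the mean of a multivariate normal distribution.
\emph{Annals of Statistics}, 9:1135--1151, 1981.

\bibitem{karlin1963}
S.~Karlin and A.~Novikoff.
Generalized convex inequalities.
\emph{Pacific Journal of Mathematics}, 13:1251--1279, 1963.

\bibitem{louis1982}
T.~A. Louis.
Finding the observed information matrix when using the EM algorithm.
\emph{Journal of the Royal Statistical Society, Series B}, 44:226--233, 1982.

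\bibitem{abgk1993}
P.~K. Andersen, \O.~Borgan, R.~D. Gill, and N.~Keiding.
\emph{Statistical Models Based on Counting Processes}, Chapter II.
Springer, 1993.

\bibitem{hoeffding1963}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\end{thebibliography}

\appendix

\section*{Supplemental Materials: Exact efficiency bounds for unequal cluster sizes in cluster-randomized trials}

\section{Proofs and Technical Details}

For $y\in\mathbb R$ and $t\ge0$, define the probability density
\begin{equation}\label{eq:post}
\pi_{y,t}(\theta)\propto\exp\left\{y\theta-t\psi(\theta)-\frac{(\theta-\mu)^2}{2\sigma^2}\right\}.
\end{equation}
We call $(y,t)$ a state. The symbols $E_{y,t}$ and $\Cov_{y,t}$ refer to the experiment in which $\theta\sim\pi_{y,t}$ and individuals are then generated as in Assumption A2. By \eqref{eq:lik}, observing individual $j$ moves the conditional law of $\theta$ from the state $(y,t)$ to the state $(y+Y_j,t+T_j)$. The original cluster starts from $(0,0)$, so given $\F_n$ its state is
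\[
S_n=\Big(\sum_{j\le n}Y_j,\ \sum_{j\le n}T_j\Big).
\]
Let $\bar\theta(y,t)$ and $v(y,t)$ be the mean and variance of $\pi_{y,t}$. With $\ell=\log\pi_{y,t}$, we have
\begin{equation}\label{eq:ell}
\ell'(\theta)=y-t\lambda(\theta)-\frac{\theta-\mu}{\sigma^2},
\qquad
w(\theta):=-\ell''(\theta)=\sigma^{-2}+t\lambda'(\theta)>0 .
\end{equation}
Because $\psi\ge0$, the density $\pi_{y,t}$ has Gaussian tails, locally uniformly in $(y,t)$. Every function integrated against it below grows at most exponentially. This justifies differentiation under the integral sign (one-sided at $t=0$) and the vanishing of boundary terms in integration by parts.

\subsection{Proof of Identities 1 and 2}\label{app:identities}

Differentiating the marginal likelihood shows that the score for $\mu$ is $\sigma^{-2}E(\theta-\mu\mid\F_n)$. Its variance is $\sigma^{-4}[\sigma^2-E\{\Var(\theta\mid\F_n)\}]$, which is \eqref{eq:id1}.

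Integration by parts gives $E_{y,t}\{(\theta-\bar\theta)\ell'(\theta)\}=-1$. By \eqref{eq:ell}, this reads
\[
1-\sigma^{-2}v(y,t)=t\Cov_{y,t}\{\theta,\lambda(\theta)\}.
\]
Evaluating at $S_n$ and substituting in \eqref{eq:id1}, we obtain
\[
I(n)=\sigma^{-2}\sum_{j=1}^nE\left[T_j\Cov\{\theta,\lambda(\theta)\mid\F_n\}\right].
\]
The $n$ terms are equal by exchangeability, which proves \eqref{eq:id2}.

\subsection{Every Observation Reduces the Posterior Variance}\label{app:variance}

\stmt{Lemma 1.} In Model 1, $v(y,t)$ is strictly decreasing along each of the directions $(0,1)$ and $(1,1)$. In Model 2, it is strictly decreasing in $t$ and non-increasing in $y$.

\medskip\noindent\emph{Proof.}
Fix a state and suppress it from the notation. The derivative of $v$ in the direction $(r,s)$ is $\Cov\{(\theta-\bar\theta)^2,h(\theta)\}$, where $h(\theta)=r\theta-s\psi(\theta)$. Define
\[
H(x)=\int_x^\infty\{(\theta-\bar\theta)^2-v\}\,\pi(\theta)\,d\theta .
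\]
The function $H$ tends to zero at both ends of the line. Its derivative is positive on $(\bar\theta-\sqrt v,\bar\theta+\sqrt v)$ and negative outside the closure of this interval. Hence there is an $x_0$ such that $H<0$ on $(-\infty,x_0)$ and $H>0$ on $(x_0,\infty)$. Integration by parts gives
\begin{equation}\label{eq:kernel}
\Cov\{(\theta-\bar\theta)^2,h(\theta)\}=\int h'(x)H(x)\,dx .
\end{equation}
The same formula holds with $\ell'$ in place of $h$. In that case its left side is
\[
\int\{(\theta-\bar\theta)^2-v\}\,\pi'(\theta)\,d\theta=-2\int(\theta-\bar\theta)\,\pi(\theta)\,d\theta=0,
\]
so that $\int wH=0$. Subtracting a multiple of this integral from \eqref{eq:kernel} yields
\begin{equation}\label{eq:sign}
\Cov\{(\theta-\bar\theta)^2,h(\theta)\}
=\int\left\{\frac{h'(x)}{w(x)}-\frac{h'(x_0)}{w(x_0)}\right\}w(x)H(x)\,dx .
\end{equation}
By the sign pattern of $H$, the right side is non-positive if $h'/w$ is non-increasing, and it is negative if $h'/w$ is strictly decreasing.

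In Model 1, put $p=\lambda(x)$ and $q=1-p$, so that $w=\sigma^{-2}+tpq$. The directions $(0,1)$ and $(1,1)$ give, respectively,
\[
\frac{h'}{w}=-\frac pw=-\frac1{\sigma^{-2}/p+tq},
\qquad
\frac{h'}{w}=\frac qw=\frac1{\sigma^{-2}/q+tp}.
\]
Both are strictly decreasing in $x$, because $p$ is strictly increasing and $q$ is strictly decreasing. In Model 2, $w=\sigma^{-2}+te^x$. The directions $(0,1)$ and $(1,0)$ give, respectively,
\[
\frac{h'}{w}=-\frac1{\sigma^{-2}e^{-x}+t},
\qquad
\frac{h'}{w}=\frac1{\sigma^{-2}+te^x}.
\]
The first is strictly decreasing and the second is non-increasing. \hfill$\square$

\medskip
Since $\partial\bar\theta/\partial y=v$, the change in the posterior mean produced by one more event is
\[
\delta(y,t):=\bar\theta(y+1,t)-\bar\theta(y,t)=\int_0^1v(y+u,t)\,du>0 .
\]
In Model 1, $(Y_1,T_1)$ is $(0,1)$ or $(1,1)$. In Model 2, $Y_1\ge0$ and $T_1>0$. Lemma 1 therefore implies that, with probability one,
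\begin{equation}\label{eq:delta}
\delta(y+Y_1,t+T_1)<\delta(y,t)\qquad\text{for all states }(y,t).
\end{equation}

\subsection{The Gain from One Individual}\label{app:gain}

Throughout this subsection, $g$ is either $\lambda$ or the identity function $\iota$. Define
\[
R^g(y,t)=\Cov_{y,t}\{\theta,g(\theta)\},\qquad
Q^g(y,t)=\Cov_{y,t}\{\lambda(\theta),g(\theta)\}.
\]
Both are positive, since they are covariances of strictly increasing functions of a continuous random variable. Note also that $Q^\iota=R^\lambda$. The gain from observing one individual is
\[
G^g(y,t)=R^g(y,t)-E_{y,t}\{R^g(y+Y_1,t+T_1)\}.
\]
By the law of total covariance, $G^g(y,t)$ is the covariance between the updated posterior means of $\theta$ and of $g(\theta)$.

\stmt{Lemma 2.} For every state, $G^g(y,t)>0$ and
\[
E_{y,t}\{G^g(y+Y_1,t+T_1)\}<G^g(y,t).
\]

\noindent\emph{Proof.}
\emph{Step 1: a product formula for the gain.}
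In Model 1, the updated mean of $\theta$ is $\bar\theta(y,t+1)+Y_1\delta(y,t+1)$. Its covariance with the updated mean of $g(\theta)$ equals its covariance with $g(\theta)$ itself. Because $E(Y_1\mid\theta)=\lambda(\theta)$, we find that
\begin{equation}\label{eq:gain1}
G^g(y,t)=\delta(y,t+1)\,Q^g(y,t).
\end{equation}

In Model 2, let $N_j(s)$ count the observed events of individual $j$ up to time $s\in[0,c]$. Let $\mathcal H_{j,s}$ be the history generated by $C_j$ and $\{N_j(u):u\le s\}$. Given $\mathcal H_{1,s}$, the state is $Z(s)=(y+N_1(s),\,t+\min(s,T_1))$. The process
\[
M^g(s)=E_{y,t}\{g(\theta)\mid\mathcal H_{1,s}\}=E_{Z(s)}\{g(\theta)\}
\]
is a square-integrable martingale with a constant initial value. Its paths are piecewise continuously differentiable and jump only at observed events. Since $\pi_{y+1,t}$ is proportional to $\lambda\pi_{y,t}$, an event that occurs in state $z$ makes $M^\iota$ jump by $\delta(z)$ and makes $M^g$ jump by $Q^g(z)/E_z\{\lambda(\theta)\}$.

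We use three standard facts about counting processes.\citep{abgk1993} First, the covariance of two square-integrable martingales of finite variation with constant initial values is the expected sum of the products of their jumps. Second, by the innovation theorem, the intensity of $N_1$ with respect to its observed history is the conditional expectation of its intensity given $\theta$. This intensity is $\mathbf 1(s\le T_1)E_{Z(s-)}\{\lambda(\theta)\}$. Third, the expected sum of a non-negative predictable process over the event times equals its expected integral against the intensity. Together, these facts give
\begin{equation}\label{eq:gain2}
G^g(y,t)=E_{y,t}\int_0^{T_1}\delta\big(y+N_1(s),t+s\big)\,Q^g\big(y+N_1(s),t+s\big)\,ds .
\end{equation}
Formulas \eqref{eq:gain1} and \eqref{eq:gain2} show that $G^g>0$ in both models.

\emph{Step 2: the factor $Q^g$ decreases in expectation.}
We claim that, for every state,
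\begin{equation}\label{eq:super}
E_{y,t}\{Q^g(y+Y_1,t+T_1)\}\le Q^g(y,t).
\end{equation}
For $g=\lambda$, this is the law of total variance. For $g=\iota$, we have $Q^\iota=R^\lambda$, so the right side exceeds the left by $G^\lambda(y,t)$, which is positive by Step 1.

\emph{Step 3: combining the two factors.}
In Model 1, applying \eqref{eq:gain1}, \eqref{eq:delta}, and \eqref{eq:super} in turn gives
\begin{align*}
E_{y,t}\{G^g(y+Y_1,t+1)\}
&=E_{y,t}\{\delta(y+Y_1,t+2)\,Q^g(y+Y_1,t+1)\}\\
&<\delta(y,t+1)\,E_{y,t}\{Q^g(y+Y_1,t+1)\}\\
&\le G^g(y,t).
\end{align*}
In Model 2, we condition on individual 1 and apply \eqref{eq:gain2} to individual 2. Write $y_s=y+N_2(s)$ and $t_s=t+s$. Then
\begin{align*}
E_{y,t}\{G^g(y+Y_1,t+T_1)\}
&=E_{y,t}\int_0^{T_2}\delta(y_s+Y_1,t_s+T_1)\,Q^g(y_s+Y_1,t_s+T_1)\,ds\\
&<E_{y,t}\int_0^{T_2}\delta(y_s,t_s)\,Q^g(y_s+Y_1,t_s+T_1)\,ds
&&\text{(by \eqref{eq:delta})}\\
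&\le E_{y,t}\int_0^{T_2}\delta(y_s,t_s)\,Q^g(y_s,t_s)\,ds
&&\text{(by \eqref{eq:super})}\\
&=G^g(y,t).
\end{align*}
To obtain the third line, use Fubini's theorem and condition on $\mathcal H_{2,s}$ for each fixed $s$. On the event $\{s<T_2\}$, the conditional law of $\theta$ is $\pi_{y_s,t_s}$, and individual 1 is independent of this history given $\theta$. Hence \eqref{eq:super} applies at the state $(y_s,t_s)$. The last line is finite, so all the expectations are finite and the inequality in the second line is strict. \hfill$\square$

\subsection{Proof of Theorems 1 and 2}\label{app:theorems}

By Identity 1 and the definition of the gain,
\[
I(n+1)-I(n)=\sigma^{-4}E\{G^\iota(S_n)\},\qquad n\ge0 .
\]
For $n\ge1$, the variable $T_1$ is positive, bounded, and determined by $\F_n$. Identity 2 therefore gives
\[
J(n)-J(n+1)=\sigma^{-2}E\{T_1G^\lambda(S_n)\},\qquad n\ge1 .
\]
These expectations are finite. Indeed, $0<G^g\le R^g$, and the Cauchy--Schwarz inequality gives
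\begin{equation}\label{eq:cs}
E\{R^g(S_n)\}\le\sigma\,[\Var\{g(\theta)\}]^{1/2}.
\end{equation}
By Lemma 2,
\[
0<E\{G^g(S_{n+1})\mid\F_n\}<G^g(S_n).
\]
Taking expectations with $g=\iota$ proves Theorem 1. Multiplying by $T_1$ and taking expectations with $g=\lambda$ proves Theorem 2. \hfill$\square$

\subsection{Proof of Corollaries 1 and 2}\label{app:corollaries}

We begin with Corollary 1. Theorem 1 and Jensen's inequality give $\RE\le1$, with equality only for equal sizes. Next, the weights $n_i/(Km)$ sum to one, and the weighted mean of the sizes is $m^*$. The interpolated function $J$ is convex by Theorem 2, so
\[
\frac1{Km}\sum_{i=1}^KI(n_i)=\sum_{i=1}^K\frac{n_i}{Km}\,J(n_i)\ge J(m^*).
\]
Dividing by $J(m)$ gives the middle inequality of \eqref{eq:bounds}. For the first inequality, write $m^*=k+u$ with an integer $k\ge m$ and $0\le u<1$. Since $I$ is increasing and $1/x$ is convex,
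\[
J(m^*)=(1-u)\frac{I(k)}k+u\,\frac{I(k+1)}{k+1}
\ge I(m)\left(\frac{1-u}k+\frac u{k+1}\right)
\ge\frac{I(m)}{m^*}=\frac{J(m)}{1+\kappa^2}.
\]

To prove sharpness, note that $E(Y_1\mid\theta)=\lambda(\theta)E(T_1\mid\theta)$ in both models. By the law of large numbers, $\sum_{j\le n}Y_j/\sum_{j\le n}T_j$ converges almost surely to $\lambda(\theta)$, so $\theta$ is determined by the infinite sequence of data. The martingale convergence theorem and \eqref{eq:id1} then give $I(n)\to\sigma^{-2}$. Choose $K$ so that $fK$ is an integer. Give $fK$ clusters the size $L$ and the rest the size 1, where $L-1$ is a multiple of $K$, so that the mean size is an integer. As $L\to\infty$,
\[
\frac1{1+\kappa^2}\to f,\qquad \RE\to f+(1-f)\sigma^2I(1).
\]
Finally, \eqref{eq:id2}, \eqref{eq:cs}, and the boundedness of $T_1$ show that $\sigma^2I(1)\to0$ as $\sigma\to0$.

For Corollary 2(a), suppose that two clusters in one arm differ in size by at least two. By Theorem 1, moving one individual from the larger to the smaller strictly increases the information in that arm, and so strictly decreases $V$. A minimizer thus has sizes within one of each other in each arm. All such designs agree up to relabeling, which proves the characterization. The bounds on $V$ follow by applying Corollary 1 to each term of \eqref{eq:V}.

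For part (b), recall that the information bound is the reciprocal of the residual variance of the score for $\beta_1$ after linear regression on the scores for the other parameters. An additional parameter cannot increase this residual variance, so $\widetilde V\ge V$. Now let $\bar A$ be the proportion of treated clusters, and write the mean of $\theta_i$ as $\alpha+\beta_1(A_i-\bar A)$. At $\beta_1=0$, the covariance between a cluster's scores for $\mu$ and $\sigma^2$ is a function $B(n_i)$ that is the same in both arms. The covariances of the score for $\beta_1$ with the scores for $\alpha$ and $\sigma^2$ are therefore
\[
\sum_i(A_i-\bar A)I(n_i)\qquad\text{and}\qquad\sum_i(A_i-\bar A)B(n_i).
\]
Both vanish when the arms have the same distribution of sizes, and then $\widetilde V=V$. This applies to the design in which all sizes equal $m$. Every other design with the same totals has $\widetilde V\ge V>V_{\rm eq}$ by part (a). \hfill$\square$

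\subsection{Proof of Propositions 1 and 2}\label{app:counter}

For Proposition 1, let $p\in\{0.4,0.6\}$ be the success probability of the cluster. If the cluster effect were observed, the score for $\mu$ would be $\sum_jY_j-np$, with variance $0.24n$. The marginal score is its conditional expectation given $\F_n$. Hence
\[
I(n)=0.24n-e(n),\qquad e(n)=n^2E\{\Var(p\mid\F_n)\}.
\]
After one observation, the posterior probabilities of the two classes are $0.4$ and $0.6$ in some order, so $e(1)=0.04\times0.24=0.0096$. Two observations disagree with probability $0.48$, in which case the posterior variance is $0.01$. Thus $e(2)\ge4\times0.48\times0.01=0.0192>e(1)$.

On the other hand, we may estimate $p$ by whichever of $0.4$ and $0.6$ is nearer to the sample mean. Hoeffding's inequality\citep{hoeffding1963} bounds the probability of a one-sided deviation of $0.1$ by $\exp(-n/50)$, so
\[
e(n)\le0.04\,n^2\exp(-n/50)\to0 .
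\]
Consequently, $e$ attains its maximum at some $m\ge2$, and $e(1)+e(2m-1)<2e(m)$. This is the stated inequality for $I$.

For fixed $n$, the probability of each outcome pattern and its derivative in $\mu$ are expectations of bounded continuous functions of the cluster effect, and these probabilities are positive. So $I(n)$ is continuous under weak convergence of the distribution of the cluster effect. The strict inequality therefore extends to the normal mixtures.

For Proposition 2, take the parameters to be $\mu_0=\beta_0$, $\mu_1=\beta_0+\beta_1$, and $\sigma^2$. Put $p_a=\lambda(\mu_a)$ and $q_a=1-p_a$. Let $L(\theta)$ be the conditional probability of a cluster's outcome pattern. The derivatives of $E\{L(\theta)\}$ in $\mu$ and $\sigma^2$ are $E\{L'(\theta)\}$ and $E\{L''(\theta)\}/2$. Hence the information matrix of a fixed design extends continuously to $\sigma=0$. There, the score for $\mu_a$ is
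\[
U_a=\sum_{i:A_i=a}\sum_j(Y_{ij}-p_a),\qquad \Var(U_a)=n_{(a)}p_aq_a,
\]
where $n_{(a)}$ is the number of individuals in arm $a$. A cluster in arm $a$ contributes $[\{\sum_j(Y_{ij}-p_a)\}^2-n_ip_aq_a]/2$ to the score for $\sigma^2$. Since $(Y-p_a)^2-p_aq_a=(1-2p_a)(Y-p_a)$ for binary $Y$, that score is
\[
\sum_{a=0}^1\left(\tfrac12-p_a\right)U_a+W,
\qquad
W=\sum_i\sum_{j<k}(Y_{ij}-p_{A_i})(Y_{ik}-p_{A_i}).
\]
The variables $U_0$, $U_1$, and $W$ are uncorrelated and have positive variances, so the limiting information matrix is non-singular. The linear combination
\[
\frac{U_1}{\Var(U_1)}-\frac{U_0}{\Var(U_0)}+(p_1-p_0)\frac W{\Var(W)}
\]
has covariances $-1$, $1$, and $0$ with the scores for $\mu_0$, $\mu_1$, and $\sigma^2$. Its variance is thus the information bound for $\beta_1=\mu_1-\mu_0$, which gives
\[
\lim_{\sigma\to0}\widetilde V
=\frac1{n_{(0)}p_0q_0}+\frac1{n_{(1)}p_1q_1}
+\frac{(p_1-p_0)^2}{\sum_i\binom{n_i}2(p_{A_i}q_{A_i})^2}.
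\]
The first two terms are the same for both designs. Because $\binom n2$ is strictly convex and $p_1\ne p_0$, the last term is strictly smaller for the design with unequal sizes. By continuity, the strict inequality persists for all sufficiently small $\sigma>0$. \hfill$\square$

\end{document}
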